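# Schur multipliers on $\mathcal B(L^p,L^q)$ for all exponents: factorization, idempotents and inclusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coine characterized the Schur multipliers on $\mathcal B(L^p,L^q)$, for $q\le p$, by a factorization $\phi(s,t)=\langle a(s),b(t)\rangle$. He asked what happens for $p<q$, and how the multiplier spaces compare. We prove a weighted factorization theorem for all $1<p,q<\infty$ which contains his. We show that for $p<q$ no characterization by factorization through Banach spaces can exist. We show that a 0–1 matrix is a multiplier for some $1<p,q<\infty$ exactly when it has finite VC dimension, and we find sharp exponents. Finally, we determine all inclusions between the multiplier spaces.

## 1. Introduction

Scalars are complex and measure spaces are $\sigma$-finite. For a finite matrix $m$ and $1\le p,q\le\infty$, put
$$\|m\|_{p,q}=\sup\{\|m\circ A\|_{\ell_p\to\ell_q}:\ \|A\|_{\ell_p\to\ell_q}\le1\},$$
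where $\circ$ is the entrywise product. For an infinite matrix, take the supremum over finite submatrices. Let $\mathcal M(p,q)$ be the Banach space of $\mathbb N\times\mathbb N$ matrices of finite norm.

For measure spaces $(\Omega_1,\mu_1)$, $(\Omega_2,\mu_2)$ and $1<p,q<\infty$, let $A_k:L^p(\mu_1)\to L^q(\mu_2)$ denote the operator with kernel $k$. The multiplier norm $\|T_\phi\|$ of $\phi\in L^\infty(\mu_1\otimes\mu_2)$ is the least $C$ such that $\|A_{\phi k}\|\le C\|A_k\|$ for all $k\in L^{p'}(\mu_1)\otimes L^q(\mu_2)$.

### Previously known results

Bennett [2] characterized $\mathcal M(p,q)$ by means of $q$-summing operators. He proved that $\mathcal M(p,q)$ grows as $p$ decreases and as $q$ increases. It consists of all bounded matrices if $p=1$ or $q=\infty$, and it equals $\mathcal M(2,2)$ if $q\le2\le p$. Moreover [2, Theorem 6.1],
$$\mathcal M(p,q)=\mathcal M(p,1)\quad(q<p<2),\qquad \mathcal M(p,q)=\mathcal M(\infty,q)\quad(2<q<p).\tag{1}$$
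Sukochev and Tomskova [20] extended parts of this theory to symmetric sequence spaces.

Coine [8], extending the discrete case $p=q$ in [17, Theorem 5.10], proved the following. For $1<q\le p<\infty$, $\phi$ is a multiplier if and only if $\phi(s,t)=\langle a(s),b(t)\rangle$ with $a\in L^\infty(\mu_1;L^p(\lambda))$ and $b\in L^\infty(\mu_2;L^{q'}(\lambda))$, where $\lambda$ is a probability measure if $p\ne q$. He also proved several non-inclusions and determined when $\mathcal M(r,r)\subset\mathcal M(p,p)$. He left two questions open.

- Is there a factorization theorem for $p<q$? He noted that the triangular matrix rules out the verbatim extension [8, Remark 4.8].
- How do the other spaces $\mathcal M(p,q)$ compare? In particular, is $\mathcal M(p,1)=\mathcal M(p,p)$ for $1<p<2$ [8, Problem 5.9]?

For $1<p,q<\infty$, the triangular 0–1 matrix is a multiplier exactly when $p<q$, by Kwapień–Pełczyński [13] and Bennett [1]. The related maximal inequality is the Christ–Kiselev lemma [7], whose multiparameter form is due to Bulj and Kovač [5].

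### New results

By *weights* we mean probability measures $\mu,\nu$ equivalent to $\mu_1,\mu_2$. For $0<\varepsilon<1$, a *$(\mu,\nu,\varepsilon)$-factorization* of $\phi$ consists of a probability space $(\Omega,\lambda)$ and jointly measurable functions $a,b$ such that
$$\phi(s,t)=\int_\Omega a(s,\omega)b(t,\omega)\,d\lambda(\omega)\quad\text{a.e.},\tag{2}$$
$$\|a(s,\cdot)\|_{L^p(\lambda)}^p\le\frac1{1-\varepsilon},\qquad \|b(t,\cdot)\|_{L^{q'}(\lambda)}^{q'}\le\frac1{1-\varepsilon}\quad\text{for a.e. }s,t,\tag{3}$$
$$\|a(\cdot,\omega)\|_{L^p(\mu)}^p\le\frac1\varepsilon,\qquad \|b(\cdot,\omega)\|_{L^{q'}(\nu)}^{q'}\le\frac1\varepsilon\quad\text{for all }\omega.\tag{4}$$
By (4), the integral in (2) converges absolutely almost everywhere.

**Theorem A.** *Let $1<p,q<\infty$ and $\sigma=1/p+1/q'$. Then $\|T_\phi\|\le1$ if and only if $\phi$ has a $(\mu,\nu,\varepsilon)$-factorization for all weights and all $\varepsilon$. Moreover:*

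1. *If such factorizations exist for one $\varepsilon$ and all weights, then $\|T_\phi\|\le\varepsilon^{-\sigma}$.*
2. *If $q\le p$, then (2) and (3) alone imply $\|T_\phi\|\le(1-\varepsilon)^{-\sigma}$.*

For $q\le p$, letting $\varepsilon\to0$ recovers Coine's theorem with its exact norm formula. For $p<q$ the criterion involves all weights, as Bennett's discrete criterion does. The next theorem shows that one cannot avoid this by replacing $L^p(\lambda)$ with other spaces. Say that $m$ *factors through* a Banach space $X$ if $m_{ij}=\langle x_j,y_i\rangle$ for bounded sequences in $X$ and $X^*$.

**Theorem B.** *There is an explicit matrix which belongs to $\mathcal M(p,q)$ for all $1<p<q<\infty$ and factors through no Banach space of nontrivial type. Consequently, for $1<p<q<\infty$, there is no class of Banach spaces such that $\mathcal M(p,q)$ is the set of matrices factoring through a member of that class.*

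For idempotents there is a combinatorial criterion instead. Let $U_n$ be the $2^n\times n$ matrix whose rows are the elements of $\{0,1\}^n$. The *VC dimension* $\operatorname{vc}(m)$ of a 0–1 matrix is the supremum of those $n$ for which $U_n$ is, up to reordering, a submatrix of $m$.

**Theorem C.** *A 0–1 matrix belongs to $\mathcal M(p,q)$ for some $1<p,q<\infty$ if and only if it has finite VC dimension. For an integer $d\ge1$ and $1<p,q<\infty$, the following are equivalent.*

- *(a) $q>dp$ or $p'>dq'$.*
- *(b) Every 0–1 matrix with $\operatorname{vc}(m)\le d$ and $\operatorname{vc}(m^T)\le d$ belongs to $\mathcal M(p,q)$.*
- *(c) The indicator $\phi_d$ of $\{(x,y):x_d\le y_d+\sum_{k<d}x_ky_k\}$ is a Schur multiplier on $\mathcal B(L^p(\mathbb R^d),L^q(\mathbb R^d))$.*

For $d=1$, the equivalence of (a) and (c) is the theorem on triangular truncation.

Give a pair $P=(p,q)\in[1,\infty]^2$ the coordinates
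$$\alpha=\frac1p-\frac12,\qquad\beta=\frac12-\frac1q.$$
For $0\le\theta\le1$, let $P(\theta)$ be the pair with coordinates $(\theta\alpha,\theta\beta)$. Write $P_1\preceq P_2$ if some $\theta\in[0,1]$ satisfies both $\alpha_1\le\theta\alpha_2$ and $\beta_1\le\theta\beta_2$.

**Theorem D.** *We always have $\|m\|_P\le4\|m\|_{P(\theta)}$, and the constant is $1$ if $p\le q$. The inclusion $\mathcal M(P_1)\subset\mathcal M(P_2)$ is decided as follows.*

- *(a) If $p_2=1$ or $q_2=\infty$, it always holds.*
- *(b) If $1<p_2\le q_2<\infty$ or $q_2\le2\le p_2$, it holds if and only if $P_1\preceq P_2$.*
- *(c) If $q_2<p_2<2$, it holds if and only if $P_1\preceq(p_2,p_2)$ and $P_1\ne(p_2,p_2)$.*
- *(d) If $2<q_2<p_2$, it holds if and only if $P_1\preceq(q_2,q_2)$ and $P_1\ne(q_2,q_2)$.*

These cases are exhaustive, so Theorem D solves Coine's comparison problem. In particular, $\mathcal M(p,1)\ne\mathcal M(p,p)$ for $1<p<2$, and the spaces with $1<p\le q<\infty$ are pairwise distinct. There are also inclusions, such as
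$$\mathcal M(3/2,\,12/7)\subset\mathcal M(6/5,\,3/2),$$
which do not follow from the relations recalled above.

## 2. Preliminaries

For a finite matrix $B$, write $B(f,g)=\sum B_{ij}f_jg_i$ and $\langle m,B\rangle=\sum m_{ij}B_{ij}$. Let $\mathcal D(p,q)$ be the set of $B$ for which there are strictly positive probability vectors $\mu,\nu$ with
$$|B(f,g)|\le\|f\|_{L^p(\mu)}\|g\|_{L^{q'}(\nu)}\quad\text{for all }f,g.$$
These are exactly the matrices $B_{ij}=\nu_i^{1/q'}A_{ij}\mu_j^{1/p}$ with $\|A\|_{\ell_p\to\ell_q}\le1$.

By definition, $\|m\|_{p,q}$ is the supremum of $|\sum m_{ij}y_iA_{ij}x_j|$ over such $A$ and over $\|x\|_p<1$, $\|y\|_{q'}<1$. Choose $\mu,\nu$ with $|x_j|\le\mu_j^{1/p}$ and $|y_i|\le\nu_i^{1/q'}$, and absorb two diagonal contractions into $A$. This gives
$$\|m\|_{p,q}=\sup_{B\in\mathcal D(p,q)}|\langle m,B\rangle|.\tag{5}$$

We use the following standard facts.

**(P1)** If $p_2\le p_1$ and $q_2\ge q_1$, then $\|m\|_{p_2,q_2}\le\|m\|_{p_1,q_1}$. This follows from (5).

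**(P2)** $\|m\|_{p,q}=\|m^T\|_{q',p'}$. Thus transposition exchanges $\alpha$ and $\beta$.

**(P3)** $\|m\otimes m'\|_{p,q}\le\|m\|_{p,q}\|m'\|_{p,q}$, with equality if $p\le q$.

Indeed, repeating rows or columns does not change the norm: in (5), sum the entries of $B,\mu,\nu$ over the repetitions. Since $m\otimes m'$ is the entrywise product of repetitions of $m$ and $m'$, the inequality follows. For $p\le q$, Minkowski's inequality shows that $\ell_p\to\ell_q$ norms are multiplicative under tensor products. Testing on $A\otimes A'$ then gives equality.

**(P4)** [8, Proposition 2.3] The norm $\|T_\phi\|$ is the supremum of $\|m\|_{p,q}$ over all matrices of averages of $\phi$ on rectangles $E_j\times F_i$. Here $(E_j)$ and $(F_i)$ are finite disjoint families of sets of finite positive measure.

## 3. Proof of Theorem A

**Lemma 1.** *Let $1<p,q<\infty$, let $m$ be a finite matrix with $\|m\|_{p,q}\le1$, and let $\mu,\nu$ be strictly positive probability vectors. Then $m$ has a $(\mu,\nu,\varepsilon)$-factorization on a finite probability space.*

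*Proof.* Put $\rho=(1-\varepsilon)^{-1}$ and
$$K=\{(f,g):\ \|f\|^p_{L^p(\mu)}\le1/\varepsilon,\ \ \|g\|^{q'}_{L^{q'}(\nu)}\le1/\varepsilon\}.$$
Take the compact convex hull of the triples $([g_if_j],|f|^p,|g|^{q'})$ with $(f,g)\in K$. Add to it the cone of triples $(0,\xi,\eta)$ with $\xi,\eta\ge0$. The lemma says that the resulting closed convex set $\Gamma$ contains $(m,\rho\mathbf 1,\rho\mathbf 1)$.

Suppose it does not. Then some functional
$$(h,\xi,\eta)\mapsto\operatorname{Re}\langle h,B\rangle-u\cdot\xi-v\cdot\eta$$
is larger at that point than its supremum $w$ on $\Gamma$. Finiteness of $w$ forces $u,v\ge0$, and $w\ge0$ because $(0,0)\in K$. Thus
$$\operatorname{Re}\langle m,B\rangle>c:=w+\rho(\|u\|_1+\|v\|_1).$$

Put $\tilde\mu=\varepsilon\mu+(1-\varepsilon)u/\|u\|_1$, or $\tilde\mu=\mu$ if $u=0$. Define $\tilde\nu$ likewise. If $f,g$ lie in the unit balls of $L^p(\tilde\mu)$ and $L^{q'}(\tilde\nu)$, then $(f,g)\in K$, and
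$$\operatorname{Re}B(f,g)\le w+u\cdot|f|^p+v\cdot|g|^{q'}\le c.$$
Hence $B\in c\,\mathcal D(p,q)$. By (5), $|\langle m,B\rangle|\le c$, a contradiction. ∎

**Necessity.** Let $\|T_\phi\|\le1$. Changes of density are isometries that commute with $T_\phi$, so we may assume $\mu_1=\mu$ and $\mu_2=\nu$.

Choose countably generated $\sigma$-algebras $\mathcal G_1,\mathcal G_2$ such that a representative of $\phi$ is $\mathcal G_1\otimes\mathcal G_2$-measurable. Choose increasing finite algebras $\mathcal G_1^n,\mathcal G_2^n$ generating them. Let $\Omega$ be the set of pairs
$$(f,g)\in L^p(\mathcal G_1,\mu)\times L^{q'}(\mathcal G_2,\nu),\qquad\|f\|_p^p\le1/\varepsilon,\quad\|g\|_{q'}^{q'}\le1/\varepsilon.$$
This set is compact and metrizable in the weak topology.

By (P4), Lemma 1 applies to the averages of $\phi$ over products of non-null atoms of $\mathcal G_1^n$ and $\mathcal G_2^n$. It gives a probability measure $\lambda_n$ on $\Omega$ such that, for $E\in\mathcal G_1^n$ and $F\in\mathcal G_2^n$,
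$$\int\Big(\int_Ef\,d\mu\Big)\Big(\int_Fg\,d\nu\Big)d\lambda_n=\int_{E\times F}\phi\,d\mu\,d\nu,$$
$$\int\!\!\int_E|f|^p\,d\mu\,d\lambda_n\le\frac{\mu(E)}{1-\varepsilon},\qquad\int\!\!\int_F|g|^{q'}\,d\nu\,d\lambda_n\le\frac{\nu(F)}{1-\varepsilon}.$$
Let $\lambda$ be a weak limit of a subsequence. The first integrand is continuous on $\Omega$, and the other two are nonnegative and lower semicontinuous. So all three relations hold for $\lambda$, for all $E\in\bigcup_n\mathcal G_1^n$ and $F\in\bigcup_n\mathcal G_2^n$.

For $\omega=(f,g)$, put $a(s,\omega)=\lim_n\mathbb E[f\mid\mathcal G_1^n](s)$. We use the value $0$ on null atoms and wherever the limit does not exist. Define $b$ from $g$ in the same way. These functions are jointly measurable. By martingale convergence, $a(\cdot,\omega)=f$ and $b(\cdot,\omega)=g$ almost everywhere, which gives (4). Since the algebras generate $\mathcal G_1$ and $\mathcal G_2$, the three relations and Fubini's theorem give (2) and (3).

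**Sufficiency.** Let $k\in L^{p'}\otimes L^q$, and let $x\in L^p(\mu_1)$ and $y\in L^{q'}(\mu_2)$ be unit vectors. By density we may assume that $x$ and $y$ vanish nowhere. Write $a_\omega=a(\cdot,\omega)$ and $b_\omega=b(\cdot,\omega)$. By (2),
$$|\langle A_{\phi k}x,y\rangle|=\Big|\int\langle A_k(a_\omega x),b_\omega y\rangle\,d\lambda\Big|\le\|A_k\|\int\|a_\omega x\|_p\|b_\omega y\|_{q'}\,d\lambda.$$
Fubini's theorem applies whenever the last integral is finite, by Hölder's inequality for each elementary tensor in $k$.

For the weights $\mu=|x|^p\mu_1$ and $\nu=|y|^{q'}\mu_2$, condition (4) bounds the last integral by $\varepsilon^{-\sigma}$. This proves assertion 1, and letting $\varepsilon\to1$ completes the equivalence. If $q\le p$, then $\sigma\le1$, so Hölder's inequality in $\omega$ and (3) bound the integral by $(1-\varepsilon)^{-\sigma}$. This proves assertion 2. ∎

## 4. Proof of Theorem C

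We use Dudley's chaining method and Haussler's packing theorem [11]. The latter says that, for any probability measure $\mu$, a $\delta$-separated subset of $L^1(\mu)$ consisting of 0–1 functions and having VC dimension at most $d$ has at most $C_d\delta^{-d}$ elements, for $0<\delta\le1$.

**Lemma 2.** *If $\operatorname{vc}(m)\le d$ and $q>dp$, then $\|m\|_{p,q}\le C(d,p,q)$.*

*Proof.* We may assume that $m$ is finite. Let $B\in\mathcal D(p,q)$, with probability vectors $\mu,\nu$. Let $\mathcal N_k$ be a maximal set of rows of $m$ whose mutual $L^1(\mu)$-distances exceed $2^{-k}$. Then $\mathcal N_0$ has one element $f_0$, and $|\mathcal N_k|\le C_d2^{kd}$. For some $L$, the set $\mathcal N_L$ contains all the distinct rows.

By maximality there are maps $\rho_k:\mathcal N_k\to\mathcal N_{k-1}$ moving each point by at most $2^{1-k}$. Differences of rows take values in $\{0,\pm1\}$, so
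$$\|f-\rho_kf\|_{L^p(\mu)}\le2^{(1-k)/p}.$$

Let $\pi_L(i)$ be the $i$-th row, and put $\pi_{k-1}=\rho_k\circ\pi_k$. For each $k$, the sets $F_{k,f}=\{i:\pi_k(i)=f\}$, $f\in\mathcal N_k$, partition the row indices. Telescoping gives
$$\langle m,B\rangle=B(f_0,\mathbf 1)+\sum_{k=1}^L\sum_{f\in\mathcal N_k}B(f-\rho_kf,\mathbf 1_{F_{k,f}}).$$
By Hölder's inequality, $\sum_f\nu(F_{k,f})^{1/q'}\le|\mathcal N_k|^{1/q}$. Hence
$$|\langle m,B\rangle|\le1+2^{1/p}C_d^{1/q}\sum_{k\ge1}2^{k(d/q-1/p)}.$$
The series converges, and (5) finishes the proof. ∎

For the converse, let $s=\min(p,2)>1$, and let $A$ be $U_n$ with its zeros replaced by $-1$. Khintchine's inequality gives $\|A\|_{\ell_s\to\ell_q}\le\kappa_q2^{n/q}$. Also $U_n\circ A=U_n$ and $\|U_n\mathbf 1\|_q\ge2^{n/q}n/2$. Therefore
$$\|U_n\|_{p,q}\ge\|U_n\|_{s,q}\ge\frac{n^{1-1/s}}{2\kappa_q}\longrightarrow\infty.\tag{6}$$
Together with Lemma 2, this proves the first assertion of Theorem C.

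**(a)⇒(b).** Apply Lemma 2 to $m$ or to $m^T$, using (P2).

**(b)⇒(c).** Write $x=(x',x_d)$ and $h(x,y)=y_d+x'\cdot y'-x_d$, so that $\phi_d=\mathbf 1_{\{h\ge0\}}$.

Given $d+1$ points $x^{(l)}$, choose a nonzero real vector $c$ with $\sum c_l=0$ and $\sum c_l(x^{(l)})'=0$. Then $\sum c_lh(x^{(l)},y)$ does not depend on $y$. Replacing $c$ by $-c$ if necessary, we may assume this sum is at most $0$. Some $c_l$ is negative, so no $y$ can have $h(x^{(l)},y)<0$ for exactly those $l$ with $c_l<0$. Hence $\operatorname{vc}(\phi_d)\le d$. The same argument applies to the transpose.

By (b), every countable submatrix of $\phi_d$ has finite norm. So the finite submatrices have uniformly bounded norms. A matrix of averages as in (P4) is the expectation of $[\phi_d(s_j,t_i)]$, where $s_j\in E_j$ and $t_i\in F_i$ are independent and uniformly distributed. It therefore obeys the same bound, and (c) follows.

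**(c)⇒(a).** Suppose that (c) holds and (a) fails. By (P1) and (P4), we may replace $q$ by $p$ if $q<p$. Then $(1/p,1/q)$ lies in the closed triangle with vertices $(0,0)$, $(1,1)$ and $(\frac d{d+1},\frac1{d+1})$.

On $S=[0,1]^{d-1}\times\mathbb R$, define
$$Rf(y)=\int_{[0,1]^{d-1}}f(x',y_d+x'\cdot y')\,dx'.$$
For $d=1$ this is the identity. In general it is a contraction on $L^1(S)$ and on $L^\infty(S)$. It is bounded from $L^{(d+1)/d}$ to $L^{d+1}$, even with the integral taken over $\mathbb R^{d-1}$. This is the Radon transform inequality of Calderón and Oberlin–Stein [15], in the form stated in [6, §1]. By Riesz–Thorin, $R:L^p(S)\to L^q(S)$ is bounded.

Let $H_\delta$ be convolution in the last variable with $k_\delta(u)=u^{-1}\mathbf 1_{\{\delta<|u|<1\}}$. These truncated Hilbert transforms are uniformly bounded on $L^q(S)$. The operator $H_\delta R$ has kernel $k_\delta(h(x,y))$.

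Restrict this kernel to $E\times F$, where $E=[0,1]^d$ and $F=[0,1]^{d-1}\times[-d,2]$. The restriction is bounded, so it is a limit of simple tensors in $L^{\max(p',q)}(E\times F)$. That norm dominates the operator norm up to a constant, so the multiplier inequality applies to the restricted kernel.

For $x\in E$ and $y'\in[0,1]^{d-1}$, the interval of $y_d$ on which $0<h<1$ lies in $[-d,2]$. Consequently
$$\log\frac1\delta=\int_{E\times F}\phi_d\,k_\delta(h)\le\|T_{\phi_d}\|\,\|H_\delta R\|\,|F|^{1/q'}.$$
This is impossible as $\delta\to0$. ∎

## 5. Proof of Theorem B

Let $\Delta_L(y,x)=\mathbf 1_{\{y\le x\}}$ on $G=\{0,\dots,2^L-1\}$. Our example is the block diagonal matrix
$$m=\bigoplus_{n\ge2}(\log n)^{-n}\,\Delta_n^{\otimes n}.$$
The rows of $\Delta_L$ are nested, so $\operatorname{vc}(\Delta_L)\le1$. For $p<q$, Lemma 2 and (P3) give
$$\|m\|_{p,q}\le\sum_{n\ge2}\Big(\frac{C(1,p,q)}{\log n}\Big)^n<\infty.$$

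The link between multi-index triangular systems and copies of $\ell_1^n$ goes back to Davis, Johnson and Lindenstrauss [9]. We derive a quantitative form from Bourgain's Hausdorff–Young theorem [3, 4]. That theorem implies that if $X$ has nontrivial type, then there are $2\le s<\infty$ and $W\ge1$ such that the Walsh coefficients of every $F:\{0,1\}^k\to X$, for every $k$, satisfy
$$\sum_S\|\widehat F(S)\|^s\le W^s\,\mathbb E\|F\|^s.\tag{7}$$

**Lemma 3.** *Suppose that $X$ satisfies (7), and that $\Delta_L^{\otimes n}(y,x)=\langle f(x),g(y)\rangle$ with $\|f(x)\|_X\le\Lambda$ and $\|g(y)\|_{X^*}\le1$. Then*
$$\Lambda\ge W^{-L}(L^{1/s}/2)^n.$$

*Proof.* Give $G$ the uniform measure and write its elements in binary, most significant bit first. Let $E_l$ be conditional expectation on the first $l$ bits, and put $D_l=E_l-E_{l-1}$. For $0\le l\le L$, put
$$\mathcal P_l=\{E_l,D_{l+1},\dots,D_L\},\qquad\Sigma_l=\sum_{Q\in\mathcal P_l^n}\mathbb E\|(Q_1\otimes\dots\otimes Q_n)f\|^s.$$
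Thus $\Sigma_L\le\Lambda^s$.

Fix $l\ge1$ and $Q\in\mathcal P_l^n$, and let $J=\{k:Q_k=E_l\}$. Regard $(Q_1\otimes\dots\otimes Q_n)f$ as a function of the $l$-th bits of the variables $x_k$, $k\in J$, with all other bits frozen. Its Walsh component indexed by $S\subset J$ is obtained by replacing $E_l$ with $D_l$ on $S$ and with $E_{l-1}$ on $J\setminus S$. Every element of $\mathcal P_{l-1}^n$ arises from exactly one pair $(Q,S)$.

Apply (7), average over the frozen bits, and sum over $Q$. This gives $\Sigma_{l-1}\le W^s\Sigma_l$, and so $\Sigma_0\le W^{Ls}\Lambda^s$.

Now fix $x\in G^n$ and $l_1,\dots,l_n\in\{1,\dots,L\}$. Consider the dyadic block of points sharing their first $l_k-1$ bits with $x_k$, and let $y_k$ be the first point of its upper half. Then $\Delta_L(y_k,\cdot)$ is $0$ on the lower half of the block and $1$ on the upper half. Hence
$$|\langle(D_{l_1}\otimes\dots\otimes D_{l_n})f(x),g(y)\rangle|=2^{-n}.$$
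It follows that $\Sigma_0\ge L^n2^{-ns}$. Comparing the two bounds proves the lemma. ∎

If $m$ factored through a space of nontrivial type, Lemma 3 with $L=n$ would give a constant $C$ such that
$$C(\log n)^n\ge\big(n^{1/s}/(2W)\big)^n\quad\text{for all }n\ge2.$$
This is false for large $n$, which proves the first assertion.

Suppose that some class characterized $\mathcal M(p,q)$. Since $m$ factors through one of its members, the class contains a space $X$ without nontrivial type. By Pisier's theorem [16], for each $n$ there are $x_1,\dots,x_n$ in the unit ball of $X$ with $\|\sum c_jx_j\|\ge\frac12\sum|c_j|$ for all scalars $c_j$. By Hahn–Banach, every 0–1 pattern on these vectors is realized by a functional of norm at most $2$.

Listing these vectors and functionals for all $n$ produces a matrix which factors through $X$ and contains every $U_n$. By (6), this matrix is not in $\mathcal M(p,q)$, a contradiction. ∎

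## 6. Proof of Theorem D

### 6.1. The norm inequality

We use a change of density, in the spirit of Johnson and Jones [12]. Let $B\in\mathcal D(P)$, with probability vectors $\mu',\nu'$. In particular, $|B(f,g)|\le\|f\|_\infty\|g\|_\infty$. Grothendieck's theorem [18] then gives probability vectors $\mu'',\nu''$ with
$$|B(f,g)|\le2\|f\|_{L^2(\mu'')}\|g\|_{L^2(\nu'')}.$$

Put $\mu=(\mu'+\mu'')/2$ and $\nu=(\nu'+\nu'')/2$. Then $B$ has norm at most $4$ both on $L^p(\mu)\times L^{q'}(\nu)$ and on $L^2(\mu)\times L^2(\nu)$. By Riesz–Thorin, $B/4\in\mathcal D(P(\theta))$. So (5) gives $\|m\|_P\le4\|m\|_{P(\theta)}$.

If $p\le q$, then (P3) gives, for finite $m$,
$$\|m\|_P^n=\|m^{\otimes n}\|_P\le4\|m\|_{P(\theta)}^n.$$
Taking $n$-th roots and letting $n\to\infty$ removes the constant.

Together with (P1), this shows that $P_1\preceq P_2$ always implies $\mathcal M(P_1)\subset\mathcal M(P_2)$.

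### 6.2. Testing inclusions on Banach spaces

For a nonzero finite-dimensional space $X$, let
$$K_{p,q}(X)=\sup\{\|A\otimes I_X\|_{\ell_p(X)\to\ell_q(X)}:\ A\text{ a finite matrix},\ \|A\|_{\ell_p\to\ell_q}\le1\}.$$
When $q<\infty$ we may also allow $A$ to take values in an $L^q$-space, by approximation with conditional expectations.

If $m_{ij}=\langle x_j,y_i\rangle$ with $x_j,y_i$ in the unit balls of $X,X^*$, then
$$\|m\|_{p,q}\le K_{p,q}(X),\tag{8}$$
because $\langle(m\circ A)\xi,\eta\rangle=\sum A_{ij}\langle\xi_jx_j,\eta_iy_i\rangle$. Equality holds if the sequences are dense in the balls. Indeed, any finite family in $X$ or $X^*$ is then approximated by scalar multiples of terms with distinct indices, the scalars being the norms of the given vectors.

In particular, $K_{p,q}$ has the monotonicity (P1). By the closed graph theorem,
$$\mathcal M(P_1)\subset\mathcal M(P_2)\quad\Longrightarrow\quad K_{P_2}(X)\le C\,K_{P_1}(X),\tag{9}$$
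with $C$ independent of $X$.

We also have
$$K_{p,q}\big(\ell_q^N(\ell_p^n)\big)\le1\qquad(p\le q).\tag{10}$$
To see this, let $j,k$ index the coordinates of $\ell_q^N(\ell_p^n)$, and let $i,l$ index the rows and columns of a contraction $A$. Write mixed norms with the outermost norm first. Two applications of Minkowski's inequality give
$$\|Ax\|_{\ell_q(i,j)\,\ell_p(k)}\le\|Ax\|_{\ell_q(j)\,\ell_p(k)\,\ell_q(i)}\le\|x\|_{\ell_q(j)\,\ell_p(k,l)}\le\|x\|_{\ell_p(l)\,\ell_q(j)\,\ell_p(k)}.$$

The estimates for $\ell_r^n$ in the next two proofs are classical Marcinkiewicz–Zygmund estimates; see [10]. We include their short proofs.

**Lemma 4.** *If $1\le p<r\le2$, then $\sup_nK_{p,1}(\ell_r^n)<\infty$ and $\mathcal M(r,r)\subset\mathcal M(p,1)$. If $1<p<2$, then $\mathcal M(p,p)\not\subset\mathcal M(p,1)$.*

*Proof.* Let $Z_k$ be independent copies of a rotation-invariant complex $r$-stable variable $Z$. Then $\sum z_kZ_k$ has the law of $\|z\|_rZ$. The moments $c_u=(\mathbb E|Z|^u)^{1/u}$ are finite for $u<r$, while $c_r=\infty$ if $r<2$. For a contraction $A:\ell_p\to\ell_1$ and vectors $\xi_k$,
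$$c_1\Big\|\Big(\sum_k|A\xi_k|^r\Big)^{1/r}\Big\|_1=\mathbb E\Big\|A\sum_kZ_k\xi_k\Big\|_1\le\Big(\mathbb E\Big\|\sum_kZ_k\xi_k\Big\|_p^p\Big)^{1/p}=c_p\Big\|\Big(\sum_k|\xi_k|^r\Big)^{1/r}\Big\|_p.$$
Thus $K_{p,1}(\ell_r^n)\le c_p/c_1$. By Lemma 1 with $\varepsilon=1/2$, a finite matrix with $\|m\|_{r,r}\le1$ factors through some $\ell_r^n$ with constant $2$. So (8) gives $\|m\|_{p,1}\le2c_p/c_1$.

Now take $r=p\in(1,2)$. The operator $\ell_p^n\to L^1$ given by $e_k\mapsto Z_k$ has norm $c_1$. Testing on $(e_k)_{k\le n}\in\ell_p^n(\ell_p^n)$ gives
$$K_{p,1}(\ell_p^n)\ge c_1^{-1}\,\mathbb E\Big(\frac1n\sum_{k\le n}|Z_k|^p\Big)^{1/p}.$$
The right side tends to infinity, by the strong law of large numbers and Fatou's lemma. Since $K_{p,p}(\ell_p^n)\le1$, (9) rules out the inclusion. ∎

**Lemma 5.** *If $p_2>1$, $q_2<\infty$ and $\mathcal M(P_1)\subset\mathcal M(P_2)$, then $\alpha_1\le\max(\alpha_2,0)$ and $\beta_1\le\max(\beta_2,0)$.*

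*Proof.* By (P2) it suffices to prove the first inequality. If it fails, choose $r$ with $p_1<r<s:=\min(p_2,2)$. By Lemma 4 and monotonicity, $K_{P_1}(\ell_r^n)$ is bounded in $n$.

The map $\ell_s^n\to L^{q_2}$ sending the basis to independent signs has norm at most $\kappa_{q_2}$. Testing on $(e_k)_{k\le n}\in\ell_s^n(\ell_r^n)$ gives
$$K_{P_2}(\ell_r^n)\ge K_{s,q_2}(\ell_r^n)\ge n^{1/r-1/s}/\kappa_{q_2}.$$
This contradicts (9). ∎

The next lemma shows that the direction of the segment in §6.1 is optimal. Its test operator is modelled on the comparison of independent and disjoint sums by Kwapień and Schütt [14]. We use Rosenthal's inequality [19]: for $2\le u<\infty$ and independent mean-zero variables $g_j$,
$$\Big\|\sum g_j\Big\|_u\le C_u\max\Big\{\Big(\sum\|g_j\|_2^2\Big)^{1/2},\ \Big(\sum\|g_j\|_u^u\Big)^{1/u}\Big\}.$$

**Lemma 6.** *Let $1<p_2\le q_2<2$ and $p_1\le q_1\le2$. If $\mathcal M(P_1)\subset\mathcal M(P_2)$, then $\beta_1\le\alpha_1\beta_2/\alpha_2$.*

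*Proof.* Here $\alpha_2>0>\beta_2$. Given $n$, put
$$N=\lceil n^{\alpha_2/|\beta_2|}\rceil,\qquad X=\ell_{q_1}^N(\ell_{p_1}^n).$$
By (9) and (10), $K_{P_2}(X)$ is bounded independently of $n$.

On a finite probability space, take signs $\epsilon_1,\dots,\epsilon_N$ and indices $k_1,\dots,k_N\in\{1,\dots,n\}$, all independent and uniformly distributed. Put $\xi_{jk}=\epsilon_j\mathbf 1_{\{k_j=k\}}$, and define
$$Q:L^{p_2}\to\ell_{q_2}^N(\ell_2^n),\qquad(Qf)_{jk}=n\,\mathbb E(f\xi_{jk}).$$
By orthogonality, $Q\xi_{jk}=e_{jk}$.

The adjoint sends $z=(z_j)_{j\le N}$ to $\sum_jg_j$, where the variables $g_j=n\epsilon_jz_{jk_j}$ are independent and have mean zero. They satisfy
$$\|g_j\|_2=n^{1/2}\|z_j\|_2,\qquad\|g_j\|_{p_2'}=n^{1/p_2}\|z_j\|_{p_2'}\le n^{1/p_2}\|z_j\|_2.$$
Since $2\le q_2'\le p_2'$, the inequalities of Rosenthal and Hölder give
$$\|Q\|\le C\max\{n^{1/2}N^{1/q_2-1/2},\ n^{1/p_2}\}=C\,n^{1/2}N^{1/q_2-1/2}.$$
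The last equality is due to the choice of $N$.

Let $\delta_1,\dots,\delta_n$ be independent signs. Define $A:L^{p_2}\to\ell_{q_2}^N(L^{q_2})$ by
$$(Af)_j=\sum_k(Qf)_{jk}\delta_k.$$
Since $q_2\le2$, we have $\|A\|\le\|Q\|$.

The $X$-valued function $F=\sum_{j,k}\xi_{jk}e_{jk}$ has constant norm $N^{1/q_1}$. The $j$-th component of $(A\otimes I_X)F$ is $\sum_k\delta_ke_{jk}$, which has constant norm $n^{1/p_1}$. Therefore
$$K_{P_2}(X)\ge\frac{N^{1/q_2}n^{1/p_1}}{\|Q\|\,N^{1/q_1}}\ge C^{-1}n^{\alpha_1}N^{\beta_1}.$$
Boundedness as $n\to\infty$ forces $\alpha_1+\beta_1\alpha_2/|\beta_2|\le0$, which is the claim. ∎

### 6.3. Completion of the classification

**(a)** The target space consists of all bounded matrices.

**(b)** Sufficiency was proved in §6.1. Suppose the inclusion holds. If $\alpha_2,\beta_2\ge0$, Lemma 5 shows that $\theta=1$ works. If $\alpha_2,\beta_2\le0$, it shows that $\theta=0$ works.

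Otherwise, by (P2), we may assume $1<p_2\le q_2<2$. Lemma 5 gives $\alpha_1\le\alpha_2$ and $\beta_1\le0$. If $\alpha_1\le0$, take $\theta=0$. If $\alpha_1>0$, take $\theta=\alpha_1/\alpha_2$. When $p_1\le q_1$, Lemma 6 gives $\beta_1\le\theta\beta_2$. When $q_1<p_1$, we have directly
$$\beta_1<-\alpha_1=-\theta\alpha_2\le\theta\beta_2.$$
Thus $P_1\preceq P_2$.

**(c)** Put $p=p_2$. By (1) and (P1), $\mathcal M(P_2)=\mathcal M(p,1)\subset\mathcal M(p,p)$. So the inclusion implies $P_1\preceq(p,p)$ by (b), and $P_1\ne(p,p)$ by Lemma 4.

Conversely, $P_1\preceq(p,p)$ means that $q_1\le r\le p_1$ for some $r\in[p,2]$. If $p_1>p$, we may take $r=\min(p_1,2)>p$. Then (P1) and Lemma 4 give
$$\mathcal M(P_1)\subset\mathcal M(r,r)\subset\mathcal M(p,1).$$
If $p_1=p$ and $P_1\ne(p,p)$, then $q_1<p$, and (1) applies.

**(d)** This follows from (c) by (P2). ∎
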